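\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{\textsc{Definition}}[section]
\theoremstyle{plain}
\newtheorem{Ques}[Def]{\textsc{Question}}
\newtheorem{Lem}[Def]{\textsc{Lemma}}
\newtheorem{Cor}[Def]{\textsc{Corollary}}
\newtheorem{Thm}[Def]{\textsc{Theorem}}
\newtheorem{Cla}{Claim}
\newcommand{\cP}{\mathcal P}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\tr}{tr}

\title{On products of sequentially compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1966, Scarborough and Stone asked whether every product of sequentially compact spaces is countably compact. We show that, for topological groups, the answer is independent of ZFC. Assuming CH, we construct a sequentially compact Boolean group $G$ such that $G^{2^{\cc}}$ is not countably compact. On the other hand, after adding at least $\omega_2$ random reals to Laver's model, every separable sequentially compact group, Abelian or not, is compact and metrizable, so every product of sequentially compact groups is $\omega$-bounded. In particular, a positive answer for groups is consistent with $\mathfrak b=\cc$, which gives a negative answer for first countable spaces.
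\end{abstract}

\maketitle

\section{Introduction}

All spaces and topological groups considered here are Hausdorff. We are concerned with three properties. A space $X$ is
\begin{itemize}
\item \emph{countably compact} if each sequence in $X$ has an accumulation point;
\item \emph{sequentially compact} if each sequence in $X$ has a convergent subsequence;
\item \emph{$\omega$-bounded} if each countable subset of $X$ has compact closure.
\end{itemize}
Each of the last two implies the first. Sequential compactness is preserved by countable products, and $\omega$-boundedness by all products.

Let $\omega^*$ be the set of free ultrafilters on $\omega$.

\begin{Def}[\cite{Bernstein}]
Let $p\in\omega^*$. A point $x$ is the \emph{$p$-limit} of a sequence $(x_n)_{n\in\omega}$ if each neighborhood of $x$ contains $x_n$ for a set of indices $n$ that belongs to $p$. A space is \emph{$p$-compact} if all its sequences have $p$-limits.
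\end{Def}

The accumulation points of a sequence are exactly its $p$-limits for the various $p\in\omega^*$. Moreover, all powers of $X$ are countably compact as soon as $X^{2^{\cc}}$ is \cite[Theorem 2.6]{GS}.

Scarborough and Stone proved that a product of at most $\omega_1$ sequentially compact spaces is countably compact, and asked the following.

\begin{Ques}[\cite{SS}]\label{q:ss}
Is the product of an arbitrary family of sequentially compact spaces countably compact?
\end{Ques}

There are counterexamples under CH \cite{RW}, first countable Tychonoff ones under $\mathfrak b=\cc$ \cite[\S 13]{vD}, and non-regular ones in ZFC \cite{NV}. A positive answer is consistent for hereditarily normal spaces \cite{NSV}. For regular spaces no ZFC answer is known; see the survey \cite{Vaughan}, and \cite{CDS} for recent work on the separable case.

\medskip

Products often behave better for topological groups: by the Comfort--Ross theorem \cite{CR}, pseudocompactness is productive in this class. Countable compactness is not, as was shown in ZFC in \cite{HMRS}. The exponents at which countable compactness or countable pracompactness can first fail were studied in \cite{Tomita} and \cite{TT}, following a question of Comfort. Further ZFC constructions of countably compact groups appeared recently in \cite{RST} and \cite{TR}. The groups of \cite{HMRS,RST,TR} have no non-trivial convergent sequences. At the opposite extreme lies the group case of Question \ref{q:ss}.

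\begin{Ques}\label{q:groups}
Is the product of an arbitrary family of sequentially compact topological groups countably compact?
\end{Ques}

We know of no earlier answer to Question \ref{q:groups} in either direction. The counterexamples for spaces do not transfer directly, since in a group one must also handle sequences of words of unbounded length. The closest positive results assume that the topology is determined by sequences. Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} proved it consistent that all separable Fr\'echet groups are metrizable, which makes countably compact Fr\'echet groups $\omega$-bounded. Shibakov \cite{Shibakov} proved it consistent that all countably compact sequential groups are Fr\'echet.

In this paper we show that the answer to Question \ref{q:groups} is independent of ZFC:
\begin{itemize}
\item under CH, there is a sequentially compact Boolean group whose $2^{\cc}$-th power is not countably compact (Theorem \ref{t:neg});
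\item after adding at least $\omega_2$ random reals to Laver's model, every sequentially compact group is $\omega$-bounded (Theorem \ref{t:pos} and Corollary \ref{c:ind}).
\end{itemize}

The first result uses the central idea of Tomita and Trianon-Fraga \cite{TT}. Their Boolean groups are assembled from blocks, and are topologized by homomorphisms into $2=\{0,1\}$ that respect a prescribed list of limits. Their Lemmas 2.8--2.12, which build on \cite{Tomita}, show that such a homomorphism can also deny a given limit to one further sequence. The reason is that, after thinning out, the competing demands can be met on disjoint intervals of $\omega$. We follow this plan with one block for each $p\in\omega^*$. The prescribed limits are now limits of convergent subsequences, and the limit to be denied is a $p$-limit. Since $p$ is arbitrary, selectivity is not available, and Lemma \ref{l:intervals} takes its place. The bookkeeping is of a familiar kind: compare the shrinking sets of candidates in \cite{GM} and the recursions for spaces in \cite{RW,vD}.

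The second result was suggested by a theorem of Bartoszy\'nski and Shelah \cite{BS}: consistently, every uncountable set of reals has a continuous image that is not null. That theorem does not apply here, because our maps must be given by elements of the group. Instead we combine the Borel conjecture with the classical equidistribution of random walks on compact groups \cite{KI} and a Bessel-type inequality.

We identify subsets of $\omega$ with points of the compact Boolean group $2^\omega$, and write $+$ for symmetric difference. A set of reals has \emph{strong measure zero} if, for every sequence $(\varepsilon_i)_{i\in\omega}$ of positive numbers, it can be covered by intervals $J_i$ of length at most $\varepsilon_i$. The \emph{Borel conjecture} (BC) says that all such sets are countable. The measure algebra of $2^\kappa$ is denoted by $\mathbb B_\kappa$.

\section{Auxiliary results}

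We begin with the tools for the construction under CH. The first is a special case of a theorem of Banach.

\begin{Lem}[{\cite[Theorem 9.10]{Kechris}}]\label{l:banach}
Every Borel homomorphism from a compact metrizable group into $2$ is continuous.
\end{Lem}

\begin{Def}
Let $p\in\omega^*$.
\begin{itemize}
\item A \emph{$p$-partition} is a partition $\cP$ of $\omega$ into nonempty sets, none of which belongs to $p$. We write $K(\cP)$ for the set of all unions of subfamilies of $\cP$.
\item A \emph{$p$-stage} is a pair $(C,\cP)$, where $\cP$ is a $p$-partition and $C$ is a countable subgroup of $2^\omega$ containing $\cP\cup\{\omega\}$. We put $H(C,\cP)=C+K(\cP)$.
\item $(C',\cP')$ \emph{extends} $(C,\cP)$ if $C\subset C'$ and $H(C',\cP')\subset H(C,\cP)$.
\end{itemize}
\end{Def}

A $p$-partition $\cP$ is infinite, and $K(\cP)$ is a compact subgroup of $2^\omega$, topologically isomorphic to $2^{\cP}$. Extension is a transitive relation.

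A subset of $\omega$ can be viewed as a homomorphism $[\omega]^{<\omega}\to2$. In the construction, $C$ will consist of the homomorphisms already chosen, and $H(C,\cP)$ of those that may still be chosen. The next lemma prescribes one more limit.

\begin{Lem}\label{l:intervals}
Let $\cP$ be a $p$-partition and let $x_n:K(\cP)\to2$, for $n\in\omega$, be continuous homomorphisms. Then there are an infinite set $A\subset\omega$ and a $p$-partition $\cP'\subset K(\cP)$ such that all the $x_n$ with $n\in A$ have the same restriction to $K(\cP')$.
\end{Lem}

\begin{proof}
Enumerate $\cP$ faithfully as $\{P_i:i\in\omega\}$, and for $S\subset\omega$ put $P_S=\bigcup_{i\in S}P_i$. Then $q=\{S:P_S\in p\}$ is a free ultrafilter. By continuity, there are finite sets $s_n\subset\omega$ such that
\[
x_n(P_S)=|s_n\cap S| \bmod 2\qquad\text{for all }S\subset\omega.
\]
Passing to a subsequence, assume that the numbers $|s_n|$ all have the same parity and that $(s_n)_{n\in\omega}$ converges in $2^\omega$ to a set $t$.

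Fix an infinite $T\subset\omega$ such that the parity of $|t\cap m|$ is the same for all $m\in T$. Choose recursively $m_0<m_1<\cdots$ in $T$ and $n_0<n_1<\cdots$ so that
\[
s_{n_k}\cap m_k=t\cap m_k\qquad\text{and}\qquad s_{n_k}\subset m_{k+1}.
\]
Let $I_k=[m_k,m_{k+1})$. Each $|t\cap I_k|$ is even. Let $E$ be either the set of even numbers or the set of odd numbers, chosen so that
\[
J=m_0\cup\bigcup_{k\in E}I_k\notin q.
\]
Then $\cP'=\{P_J\}\cup\{P_{I_j}:j\notin E\}$ is a $p$-partition contained in $K(\cP)$.

Let $k\in E$ and $j\notin E$. The set $s_{n_k}\cap I_j$ equals $t\cap I_j$ if $j<k$, and is empty if $j>k$. In both cases it has even size. Hence, for $U\in K(\cP')$,
\[
x_{n_k}(U)=\begin{cases}|s_{n_k}|\bmod 2,&\text{if }P_J\subset U,\\ 0,&\text{otherwise.}\end{cases}
\]
This does not depend on $k\in E$, so $A=\{n_k:k\in E\}$ works.
\end{proof}

Countably many prescriptions can be kept at once.

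\begin{Lem}\label{l:limit}
Let $(C_n,\cP_n)$, for $n\in\omega$, be $p$-stages, each extending the previous one. Then some $p$-stage extends all of them.
\end{Lem}

\begin{proof}
Write $H_n=H(C_n,\cP_n)$. If $n\le k$, then $K(\cP_k)\subset C_n+K(\cP_n)$. So the closed subgroup $K(\cP_k)\cap K(\cP_n)$ has countable index in $K(\cP_k)$. By the Baire category theorem it is open in $K(\cP_k)$, and therefore it contains all but finitely many members of $\cP_k$. Call $P\in\cP_k$ \emph{exceptional} if $P\notin K(\cP_n)$ for some $n\le k$. Each $\cP_k$ has only finitely many exceptional members.

Let $Q_{-1}=\emptyset$. Recursively, let $Q_k$ be the union of those members of $\cP_k$ that are exceptional or meet $Q_{k-1}\cup\{k\}$. A member of $\cP_{k-1}$ meets at most one non-exceptional member of $\cP_k$. Thus, by induction, $Q_k$ is a finite union of members of $\cP_k$, and so $Q_k\in C_k\setminus p$. The complement of $Q_k$ is a union of non-exceptional members, whence
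\begin{equation}\label{e:Q}
Q_k\in K(\cP_n)\qquad\text{whenever }n\le k.
\end{equation}

The sets $Q_k$ increase and cover $\omega$. Let $\cP$ consist of the nonempty sets of the form $Q_k\setminus Q_{k-1}$, and let $C=\bigcup_nC_n$. Then $(C,\cP)$ is a $p$-stage. Fix $n$. We have $C\subset H_n$, since $C_k\subset H_k\subset H_n$ for $k\ge n$. If $U\in K(\cP)$, then $U\cap Q_n\in C_n$, while $U\setminus Q_n\in K(\cP_n)$ by \eqref{e:Q}. Hence $K(\cP)\subset H_n$, and $(C,\cP)$ extends $(C_n,\cP_n)$.
\end{proof}

We turn to the tools for the positive answer. Give the space $M_d$ of complex $d\times d$ matrices the inner product $\langle A,B\rangle=d^{-1}\tr(AB^*)$. The members of the unitary group $U(d)$ are then unit vectors. If $\mu$ is a probability measure on a countable set $D$ and $\rho,\sigma:D\to U(d)$, let
\[
\langle\rho,\sigma\rangle_\mu=\sum_{g\in D}\mu(g)\langle\rho(g),\sigma(g)\rangle .
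\]
From now on, $L_n=2\cdot4^n$.

\begin{Def}
Let $\vec\mu=(\mu_n)_{n\in\omega}$ be a sequence of probability measures on a countable set $D$. A set of functions from $D$ to $U(d)$ is
\begin{itemize}
\item \emph{$n$-thin} if it has no subset of size $L_n$ in which $|\langle\rho,\sigma\rangle_{\mu_n}|\le1/L_n$ for all distinct $\rho,\sigma$;
\item \emph{$\vec\mu$-small} if it is the union of sets $\Delta_{j,n}$, for $j\le n<\omega$, such that each $\Delta_{j,n}$ is $n$-thin.
\end{itemize}
\end{Def}

The following lemma says that convergent subsequences of a random sequence can be selected measurably only for a small set of functions.

\begin{Lem}\label{l:bessel}
Let:
\begin{itemize}
\item $\Omega$ be a probability space, and $\Omega_0\subset\Omega$ a set of positive measure;
\item $f_n:\Omega\to D$ be a random variable with distribution $\mu_n$, for each $n\in\omega$;
\item $\nu_j:\Omega\to\omega$ be a random variable with $\nu_j\ge j$, for each $j\in\omega$;
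\item $\Gamma$ be a set of functions from $D$ to $U(d)$.
\end{itemize}
Suppose that, for each $\rho\in\Gamma$, the sequence $\big(\rho(f_{\nu_j(z)}(z))\big)_{j\in\omega}$ converges for almost all $z\in\Omega_0$. Then $\Gamma$ is $\vec\mu$-small.
\end{Lem}

\begin{proof}
Let $a$ be the measure of $\Omega_0$. Let $\mathcal H$ be the Hilbert space of square integrable functions $\Omega\to M_d$ that are measurable for the $\sigma$-algebra generated by $\Omega_0$, the $f_n$ and the $\nu_j$. This space is separable. Fix a countable dense subset of its unit sphere, and list it as $(w_j)_{j\in\omega}$ with each member repeated infinitely often. For $j\le n$, define
\[
w_{j,n}=1_{\Omega_0\cap\{\nu_j=n\}}\cdot w_j,\qquad
\Delta_{j,n}=\{\rho\in\Gamma:|\langle\rho\circ f_n,w_{j,n}\rangle_{\mathcal H}|\ge2^{-n}\}.
\]

We first check that $\Delta_{j,n}$ is $n$-thin. Otherwise, let $\rho_1,\dots,\rho_L\in\Delta_{j,n}$ witness the contrary, where $L=L_n$. Choose scalars $\theta_i$ of modulus $1$ such that $\langle\theta_i\rho_i\circ f_n,w_{j,n}\rangle_{\mathcal H}\ge2^{-n}$. We have $\|w_{j,n}\|\le1$ and $\langle\rho\circ f_n,\sigma\circ f_n\rangle_{\mathcal H}=\langle\rho,\sigma\rangle_{\mu_n}$. Therefore
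\[
L^2\,4^{-n}\le\Big\|\sum_{i=1}^{L}\theta_i\,\rho_i\circ f_n\Big\|^2\le L+\frac{L(L-1)}{L}<2L.
\]
This gives $L<2\cdot4^n$, a contradiction.

Now let $\rho\in\Gamma$, and define $y_j\in\mathcal H$ by $y_j(z)=1_{\Omega_0}(z)\,\rho(f_{\nu_j(z)}(z))$. By dominated convergence, $(y_j)_{j\in\omega}$ converges in $\mathcal H$ to a vector $y$ of norm $\sqrt a$. Some member $w$ of our dense set satisfies $|\langle y,w\rangle_{\mathcal H}|>\sqrt a/2$. Choose $j$ with $w_j=w$, so large that
\[
|\langle y_j,w_j\rangle_{\mathcal H}|>\sqrt a/2>2^{1-j}.
\]
Since $\nu_j\ge j$,
\[
\langle y_j,w_j\rangle_{\mathcal H}=\sum_{n\ge j}\langle\rho\circ f_n,w_{j,n}\rangle_{\mathcal H}.
\]
As $\sum_{n\ge j}2^{-n}=2^{1-j}$, we get $\rho\in\Delta_{j,n}$ for some $n\ge j$. Thus the sets $\Delta_{j,n}$ cover $\Gamma$.
\end{proof}

The Borel conjecture provides sets of representations that are not small.

\begin{Lem}\label{l:bc}
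Assume BC and $\cc>\omega_1$. Let $K$ be a non-metrizable compact group with a countable dense subgroup $D$. Then there are:
\begin{itemize}
\item an integer $d\ge1$;
\item a set $\Gamma$ of size $\omega_1$, consisting of restrictions to $D$ of continuous homomorphisms $K\to U(d)$;
\item a sequence $\vec\mu$ of probability measures on $D$,
\end{itemize}
such that $\Gamma$ is not $\vec\mu$-small.
\end{Lem}

\begin{proof}
By the Peter--Weyl theorem, the continuous finite-dimensional irreducible unitary representations of $K$ separate points. As $K$ is not metrizable, there are $\omega_1$ pairwise inequivalent ones, and we may take them all of the same dimension $d$. Let $\Gamma$ be the set of their restrictions to $D$. Since $D$ is dense, these restrictions are irreducible and have pairwise distinct characters.

Let $R\subset U(d)^D$ be the compact metrizable space of all homomorphisms $D\to U(d)$. By Burnside's theorem, $\rho\in R$ is irreducible if and only if $\rho[D]$ spans $M_d$. So the irreducible members of $R$ form an open, hence $\sigma$-compact, set. Replacing $\Gamma$ by an uncountable subset, we assume that $\Gamma\subset R_0$, where $R_0\subset R$ is compact and consists of irreducible representations.

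Next we map $\Gamma$ into the line. List the functions $\rho\mapsto\operatorname{Re}\tr\rho(g)$ and $\rho\mapsto\operatorname{Im}\tr\rho(g)$, for $g\in D$, as $(c_m)_{m\in\omega}$. For distinct $\rho,\sigma\in\Gamma$, the power series $\sum_m(c_m(\rho)-c_m(\sigma))t^m$ has bounded coefficients, not all zero. So it has only countably many zeros in $(0,1)$. Since $\cc>\omega_1$, there is $t\in(0,1)$ such that
\[
\varphi(\rho)=\sum_{m\in\omega}c_m(\rho)t^m
\]
is injective on $\Gamma$. The map $\varphi:R\to\mathbb R$ is continuous, and it takes equal values on equivalent representations.

By BC, there is a decreasing sequence $(\varepsilon_i)_{i\in\omega}$ of positive numbers such that $\varphi[\Gamma]$ cannot be covered by intervals $J_i$ of length at most $\varepsilon_i$. Put
\[
N_{-1}=0,\qquad N_n=N_{n-1}+(n+1)L_n,\qquad r_n=\varepsilon_{N_n}/2 .
\]

We now choose the measures. Fix a probability measure $\mu$ on $D$ that gives positive mass to every point. For $\rho,\sigma\in R_0$, the formula $\tau(g)A=\rho(g)A\sigma(g)^{-1}$ defines a unitary representation of $D$ on $M_d$. Let $T_{\rho,\sigma}=\sum_g\mu(g)\tau(g)$. This operator depends continuously on $(\rho,\sigma)$. For the convolution powers of $\mu$ and the identity matrix $I$, we have
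\begin{equation}\label{e:walk}
\langle\rho,\sigma\rangle_{\mu^{*k}}=\langle T_{\rho,\sigma}^{\,k}I,I\rangle,
\qquad\text{so}\qquad
|\langle\rho,\sigma\rangle_{\mu^{*k}}|\le\|T_{\rho,\sigma}\|^k.
\end{equation}

If $\varphi(\rho)\ne\varphi(\sigma)$, then $\|T_{\rho,\sigma}\|<1$. Indeed, suppose that $\|T_{\rho,\sigma}A\|=\|A\|=1$. By strict convexity, all the unit vectors $\tau(g)A$ coincide, so they all equal $A$. Thus $A$ is a nonzero intertwiner, and $\rho$ and $\sigma$ are equivalent by Schur's lemma, which is impossible.

It follows that $\|T_{\rho,\sigma}\|$ is bounded by a constant less than $1$ on the compact set of pairs $(\rho,\sigma)\in R_0^2$ with $|\varphi(\rho)-\varphi(\sigma)|\ge r_n$. By \eqref{e:walk}, a sufficiently high convolution power $\mu_n$ of $\mu$ satisfies
\begin{equation}\label{e:sep}
|\langle\rho,\sigma\rangle_{\mu_n}|\le1/L_n\qquad\text{whenever }\rho,\sigma\in R_0\text{ and }|\varphi(\rho)-\varphi(\sigma)|\ge r_n .
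\end{equation}

Suppose that $\Gamma$ is $\vec\mu$-small, as witnessed by sets $\Delta_{j,n}$. By \eqref{e:sep}, $\varphi[\Delta_{j,n}]$ does not contain $L_n$ points at mutual distances at least $r_n$. So it is covered by $L_n$ intervals of length $2r_n=\varepsilon_{N_n}$. For fixed $n$ and all $j\le n$ this takes $(n+1)L_n$ intervals, which we index by $N_{n-1}\le i<N_n$. We have covered $\varphi[\Gamma]$ by intervals $J_i$ of length at most $\varepsilon_i$, a contradiction.
\end{proof}

Finally, we record what we need about random forcing. The first statement is standard.

\begin{Lem}[see \cite{Kunen,BJ}]\label{l:random}
Let $\kappa\ge\omega_2$, and let $V'$ be a generic extension of $V$ by $\mathbb B_\kappa$.
\begin{enumerate}[(i)]
\item Cardinals are preserved, and $\cc\ge\kappa$ in $V'$.
\item Every $\omega_1$-sequence of reals in $V'$ belongs to an intermediate model $W$ such that $V'$ is a generic extension of $W$ by the algebra $\mathbb B_\kappa$ of $W$.
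\item In $W$, each measurable function $x:2^\kappa\to\omega^\omega$ determines a name $\dot x$ for a member of $\omega^\omega$, and every such name is equivalent to one of these. If $B$ is a Borel set coded in $W$, the Boolean value of ``$\dot x\in B$'' is the class of $x^{-1}[B]$.
\end{enumerate}
\end{Lem}

By \emph{Laver's model} we mean the extension of a model of GCH by the countable support iteration of Laver forcing of length $\omega_2$ \cite{Laver}. It satisfies $\mathfrak b=\cc=\omega_2$.

\begin{Thm}[Judah, Shelah and Woodin \cite{JSW}; see also {\cite[\S8.3]{BJ}}]\label{t:jsw}
For every infinite cardinal $\kappa$, BC holds in the extension of Laver's model by $\mathbb B_\kappa$.
\end{Thm}

\section{A consistent negative solution to the Scarborough--Stone problem for groups}

\begin{Thm}\label{t:neg}
Assume CH. For every $p\in\omega^*$ there is a sequentially compact Boolean group $G_p$ that is not $p$-compact. Moreover, $\prod_{p\in\omega^*}G_p$ is not countably compact, and there is a sequentially compact Boolean group $G$ such that $G^{2^{\cc}}$ is not countably compact.
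\end{Thm}

\begin{proof}
By CH, we can list all sequences of Borel functions $2^\omega\to2$ as $(x^\alpha_n)_{n\in\omega}$, for $\alpha<\omega_1$, so that each appears uncountably many times. A function $x:2^\omega\to2$ is called \emph{additive on} a subgroup $H$ if its restriction to $H$ is a homomorphism.

Fix $p\in\omega^*$. We construct $p$-stages $(C_\alpha,\cP_\alpha)$, for $\alpha<\omega_1$, and write $H_\alpha=H(C_\alpha,\cP_\alpha)$. They will satisfy:
\begin{enumerate}[1)]
\item $(C_\beta,\cP_\beta)$ extends $(C_\alpha,\cP_\alpha)$ whenever $\alpha<\beta$;
\item if $x_n^\alpha$ is additive on $H_\alpha$ for every $n$, then there is an infinite $A_\alpha\subset\omega$ such that $(x^\alpha_n)_{n\in A_\alpha}$ converges pointwise on $H_{\alpha+1}$.
\end{enumerate}

Let $\cP_0$ be the partition into singletons, and let $C_0$ consist of the finite and the cofinite sets. At a limit ordinal, apply Lemma \ref{l:limit} along a cofinal sequence.

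Suppose that $(C_\alpha,\cP_\alpha)$ is given. If the hypothesis of 2) fails, let the next stage be the same. Otherwise, each $x^\alpha_n$ is continuous on $K(\cP_\alpha)$ by Lemma \ref{l:banach}. Lemma \ref{l:intervals} gives an infinite set $A$ and a $p$-partition $\cP_{\alpha+1}\subset K(\cP_\alpha)$ such that the functions $x^\alpha_n$, for $n\in A$, agree on $K(\cP_{\alpha+1})$. Let $C_{\alpha+1}$ be the group generated by $C_\alpha\cup\cP_{\alpha+1}$. Both $C_{\alpha+1}$ and $K(\cP_{\alpha+1})$ lie in $H_\alpha$, so 1) holds. Since $C_{\alpha+1}$ is countable, there is an infinite $A_\alpha\subset A$ such that $(x^\alpha_n)_{n\in A_\alpha}$ converges pointwise on $C_{\alpha+1}$. By additivity, it converges pointwise on $C_{\alpha+1}+K(\cP_{\alpha+1})=H_{\alpha+1}$. This completes the recursion.

Let $\Gamma=\bigcup_{\alpha<\omega_1}C_\alpha$. By 1), $\Gamma\subset H_\alpha$ for every $\alpha$. Define
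\[
G_p=\{x|_\Gamma:\ x:2^\omega\to2\text{ is Borel and is additive on }H_\alpha\text{ for some }\alpha<\omega_1\}.
\]
The groups $H_\alpha$ decrease, so $G_p$ is a subgroup of $2^\Gamma$. We give it the subspace topology.

\begin{Cla}
$G_p$ is sequentially compact.
\end{Cla}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Take a sequence $(x_n|_\Gamma)_{n\in\omega}$ in $G_p$, where each $x_n$ is as in the definition. For all sufficiently large $\alpha$, every $x_n$ is additive on $H_\alpha$. Choose such an $\alpha$ with $(x_n^\alpha)_{n\in\omega}=(x_n)_{n\in\omega}$, and let $x=\limsup_{n\in A_\alpha}x_n$. Then $x$ is Borel. By 2), it is the pointwise limit of $(x_n)_{n\in A_\alpha}$ on $H_{\alpha+1}$, so it is additive on $H_{\alpha+1}$. Hence $x|_\Gamma\in G_p$, and $(x_n|_\Gamma)_{n\in A_\alpha}$ converges to it.
\end{proof}

For $n\in\omega$, define $e_n:2^\omega\to2$ by letting $e_n(U)=1$ if and only if $n\in U$. This is a continuous homomorphism, so $e^p_n=e_n|_\Gamma$ belongs to $G_p$.

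\begin{Cla}\label{c:nolimit}
The sequence $(e^p_n)_{n\in\omega}$ has no $p$-limit in $G_p$.
\end{Cla}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Let $x$ be Borel and additive on $H_\alpha$, and enumerate $\cP_\alpha$ as $\{P_i:i\in\omega\}$. The sets
\[
U_m=\omega\setminus\bigcup_{i<m}P_i
\]
belong to $C_\alpha\cap K(\cP_\alpha)\cap p$, and they converge to $\emptyset$ in $2^\omega$. By Lemma \ref{l:banach}, $x$ is continuous on $K(\cP_\alpha)$, so $x(U_m)=0$ for some $m$. On the other hand, $U_m\in\Gamma$ and
\[
\{n\in\omega:e^p_n(U_m)=1\}=U_m\in p.
\]
Therefore $x|_\Gamma$ is not the $p$-limit of $(e^p_n)_{n\in\omega}$.
\end{proof}

It remains to put the blocks together. Consider the sequence $n\mapsto(e^p_n)_{p\in\omega^*}$ in $\prod_{p\in\omega^*}G_p$. For each $q\in\omega^*$, its $q$-th coordinate has no $q$-limit, by Claim \ref{c:nolimit}. So the sequence has no accumulation point, and the product is not countably compact.

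Let $G$ be the subgroup of this product formed by the elements with countable support. Each sequence in $G$ lies in a countable subproduct, so $G$ is sequentially compact. Each $G_p$ is a continuous image of $G$, and $|\omega^*|=2^{\cc}$. Hence $\prod_pG_p$ is a continuous image of $G^{2^{\cc}}$, and $G^{2^{\cc}}$ is not countably compact.
\end{proof}

Under GCH this determines the possible exponents in the Comfort-like question for sequentially compact groups.

\begin{Cor}
Assume $\cc=\omega_1$ and $2^{\cc}=\omega_2$. A cardinal $\alpha$ is the least exponent at which a power of some sequentially compact group fails to be countably compact if and only if $\alpha=\omega_2$.
\end{Cor}

\begin{proof}
Any such $\alpha$ satisfies $\alpha>\omega_1$ by \cite{SS}, and $\alpha\le2^{\cc}$ by \cite{GS}. Theorem \ref{t:neg} shows that such an $\alpha$ exists.
\end{proof}

\section{A consistent positive solution to the Scarborough--Stone problem for groups}

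\begin{Thm}\label{t:pos}
Let $\kappa\ge\omega_2$, and let $V'$ be a generic extension of a model $V$ by $\mathbb B_\kappa$. Suppose that BC holds in $V'$. Then, in $V'$, every separable sequentially compact group is compact and metrizable.
\end{Thm}

\begin{proof}
Work in $V'$. Let $G$ be a sequentially compact group with a countable dense subgroup $D$. Countably compact groups are precompact \cite{CR}, so $G$ is a dense subgroup of a compact group $K$. If $K$ is metrizable, then $G$ is metrizable and sequentially compact, hence compact. Suppose, towards a contradiction, that $K$ is not metrizable.

Take $d$, $\Gamma$ and $\vec\mu$ from Lemma \ref{l:bc}, and identify the set $D$ with $\omega$. The set $\Gamma$ and the sequence $\vec\mu$ are coded by an $\omega_1$-sequence of reals. By Lemma \ref{l:random}(ii), they belong to a model $W$ such that $V'$ is an extension of $W$ by $\mathbb B_\kappa$.

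\begin{Cla}\label{c:small}
In $W$, the set $\Gamma$ is $\vec\mu$-small.
\end{Cla}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}
In $W$, let $\Omega=2^\kappa$ with the product measure. This measure is atomless, so there are random variables $f_n:\Omega\to\omega$ with distributions $\mu_n$. The function $f=(f_n)_{n\in\omega}$ determines a name $\dot f$, whose value in $V'$ is a sequence in $D$. That sequence has a subsequence which converges in $G$. Each $\rho\in\Gamma$ extends continuously to $K$, so its values along this subsequence converge too.

Consequently, there are in $W$ a set $\Omega_0$ of positive measure and a name $\dot\nu$ for a strictly increasing member of $\omega^\omega$ such that
\[
\Omega_0\Vdash\text{``for every $\rho\in\check\Gamma$, the sequence $\big(\rho(\dot f(\dot\nu(j)))\big)_{j\in\omega}$ converges''.}
\]
By Lemma \ref{l:random}(iii), $\dot\nu$ is given by a measurable function $(\nu_j)_{j\in\omega}:\Omega\to\omega^\omega$. After a change on a null set, $\nu_j\ge j$ everywhere.

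Fix $\rho\in\Gamma$. The set of pairs $(u,v)\in\omega^\omega\times\omega^\omega$ for which $\big(\rho(u(v(j)))\big)_{j\in\omega}$ converges is a Borel set coded in $W$. By Lemma \ref{l:random}(iii) again, $\big(\rho(f_{\nu_j(z)}(z))\big)_{j\in\omega}$ converges for almost all $z\in\Omega_0$. The claim now follows from Lemma \ref{l:bessel}, applied in $W$.
\end{proof}

Being $n$-thin is a property of the finite subsets of a set, and is absolute between $W$ and $V'$. So the sets that witness Claim \ref{c:small} also show that $\Gamma$ is $\vec\mu$-small in $V'$. This contradicts the choice of $\Gamma$ and $\vec\mu$.
\end{proof}

\begin{Cor}\label{c:ind}
Each of the following statements is independent of ZFC:
\begin{enumerate}[(a)]
\item every sequentially compact group is $\omega$-bounded;
\item every product of sequentially compact groups is countably compact;
\item every power of a sequentially compact group is countably compact.
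\end{enumerate}
All three fail under CH. All three hold in the extension of Laver's model by $\mathbb B_\kappa$, for any $\kappa\ge\omega_2$.
\end{Cor}

\begin{proof}
Since $\omega$-boundedness is productive, (a) implies (b), and clearly (b) implies (c). By Theorem \ref{t:neg}, (c) fails under CH.

In the extension of Laver's model, BC holds by Theorem \ref{t:jsw}. Let $A$ be a countable subset of a sequentially compact group. The closure of the subgroup generated by $A$ is separable and sequentially compact, so it is compact by Theorem \ref{t:pos}. Thus (a) holds.
\end{proof}

\section{Some remarks and questions}

The positive answer really depends on the group structure. Random forcing is ccc and adds no unbounded reals, so for $\kappa=\omega_2$ the model of Corollary \ref{c:ind} satisfies $\mathfrak b=\cc=\omega_2$. In that model, van Douwen's theorem \cite{vD} gives first countable sequentially compact spaces whose product is not countably compact. In particular, our results do not decide Question \ref{q:ss} for regular spaces in ZFC. Theorem \ref{t:pos} also shows that, in the same model, no separable non-metrizable space embeds in a sequentially compact group. This applies even to the double arrow space, which is compact and first countable.

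The random reals cannot be dropped from Theorem \ref{t:pos}. In the Mathias model, BC holds and $\mathfrak s=\omega_2$ (see \cite{BJ}), so $2^{\omega_1}$ is a separable sequentially compact group that is not metrizable. This leaves the following open.

\begin{Ques}
Does Question \ref{q:groups} have a positive answer in Laver's model itself?
\end{Ques}

The construction in Theorem \ref{t:neg} needs CH because Lemma \ref{l:limit} handles only countably many stages.

\begin{Ques}
Does Martin's axiom imply that some product of sequentially compact groups is not countably compact?
\end{Ques}

Finally, the three statements of Corollary \ref{c:ind} hold together or fail together in our models. The last two are equivalent, by the argument with countable supports at the end of the proof of Theorem \ref{t:neg}.

\begin{Ques}
Is it consistent that all products of sequentially compact groups are countably compact, while some sequentially compact group is not $\omega$-bounded?
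\end{Ques}

\end{document}
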